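# Function values are enough for $L_1$-approximation: entropy, sampling, and the power function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that on an arbitrary convex class of functions, recovery in $L_1$ from $n$ function values attains the rate of the entropy numbers, provided this rate exceeds $1$. There is no logarithmic loss, and the only other assumption is separability. In particular, function values are as powerful as arbitrary linear measurements. In $L_p$ the loss is at most $n^{1-1/p}$, which is sharp, and there is no loss for spaces of type larger than $p$. We also determine the worst-case power function of Novak and Woźniakowski for Banach spaces when $p\le2$ and for Hilbert spaces for every $p<\infty$. The latter result answers their Open Problem 3 negatively: the Hilbert space theorems known for $L_2$ and for the uniform norm fail for all $2<p<\infty$.

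## 1. Introduction

Let $(D,\mu)$ be a measure space, and let $F\subset L_p(\mu)$ be a nonempty class of real functions defined at every point. The *sampling numbers* are
$$
g_n(F,L_p)=\inf_{x_1,\dots,x_n\in D}\ \inf_{\Phi:\mathbb R^n\to L_p}\ \sup_{f\in F}\|f-\Phi(f(x_1),\dots,f(x_n))\|_p .
$$
The *entropy number* $e_n(F,L_p)$ is the infimum of the radii for which $2^n$ balls cover $F$. For symmetric convex $F$, the *Gelfand width* $c_n(F,L_p)$ is the infimum of the $L_p$-radii of sections of $F$ of codimension at most $n$. Up to a factor $2$, it is the optimal error with $n$ arbitrary linear measurements.

We call $F$ *admissible* if it lies in a separable normed space of functions on $D$ with continuous point evaluations. Every class of continuous functions on a compact metric space is admissible. Some such condition is necessary: on $[0,1]$, adding all finitely supported functions to $F$ changes nothing in $L_p$ but makes samples useless.

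A *function space* is a Banach space of functions that has continuous point evaluations and an admissible unit ball, and is continuously embedded in $L_p$. Its widths are those of its unit ball. They satisfy $c_n\le g_n$ and Carl's inequality [C]:
$$
\max_{k\le n}(k+1)^se_k\le C_s\max_{k\le n}(k+1)^sc_k\qquad(s>0). \tag{1}
$$
A central question of sampling recovery is how far these inequalities can be reversed; see the survey [KU2].

### Previous results

**The $L_2$ norm.** Following Krieg and M. Ullrich [KU1], Dolbeault, Krieg and M. Ullrich [DKU] proved that
$$
g_{Cn}(H,L_2)^2\le\frac1n\sum_{k\ge n}c_k(H,L_2)^2 \tag{2}
$$
for separable Hilbert function spaces $H$, with $C$ absolute. For general symmetric convex classes, $c_n\lesssim n^{-r}$ with $r>1$ implies $g_n\lesssim n^{1/2-r}$, and this is sharp [KPUU].

**The uniform norm.** Neumayer and T. Ullrich [NU] proved $g_{2n}\le2c_n$ for Hilbert spaces with bounded kernel, improving [NPU]. For general symmetric convex classes, the maximal loss in rate against $c_n$ is $1/2$ [KPUU]. M. Ullrich [U] proved $g_n\le(n+1)e_n$ for bounded convex classes.

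**Other norms.** The general bounds known to me need extra structure or use a benchmark in a different norm. An example is $g_{4n}(F,L_p)\lesssim n^{(1/2-1/p)_+}d_n(F,L_\infty)$ for probability measures, where $d_n$ is the Kolmogorov width [KPUU]. The entropy bound for $p<\infty$ recalled in [U] uses entropy in the uniform norm and never gives a rate above $1/(2p)$.

**The power function.** Let $\rho(a_n)$ be the supremum of all $s\ge0$ with $a_n=O(n^{-s})$. Novak and Woźniakowski [NW] defined
$$
\ell^{\rm x}(r,p)=\inf\{\rho(g_n)/r:\ \rho(c_n)=r\}.
$$
The infimum runs over all measures and all Hilbert (${\rm x}=H$) or Banach (${\rm x}=B$) function spaces. As in [KU1, DKU], we take the spaces to be separable. The following facts are recorded in [NW]:

- $\ell^H(r,p)=0$ for $r\le\min\{1/p,1/2\}$, by results of Hinrichs, Novak and Vybíral and of Tandetzky.
- For $p\le2$, $\ell^B(r,p)=0$ if $r\le1$, and $\ell^B(r,p)\le1-\frac1r(1-\frac1p)$ if $r>1$.

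Their Open Problem 3 asks whether $\ell^H(r,p)=1$ for all $r>\min\{1/p,1/2\}$. The results above confirm this for $L_2$ and for the uniform norm.

### New results

**Theorem 1.** *For every $r>1$ there is an integer $C=C(r)$ such that, for every admissible convex $F\subset L_1(\mu)$ and every $n\ge1$,*
$$
g_{Cn}(F,L_1)\le\sup_{k\ge n}\,(k/n)^r\,e_k(F,L_1). \tag{3}
$$
*If $\mu$ is a probability measure and $\varepsilon$ exceeds the right side of (3), then there are $m=Cn$ points, repetitions allowed, such that*
$$
\|f-g\|_1\le\max\Big\{\varepsilon,\ \frac{C_0}{m}\sum_{i=1}^m|f(x_i)-g(x_i)|\Big\}\qquad(f,g\in F). \tag{4}
$$
*Here $C_0$ is an absolute constant.*

By (4), the recovery is stable under noise in the samples.

**Theorem 2.** *Let $1\le p<\infty$, $r>1$, $\kappa\in\mathbb R$ and $\phi(n)=n^{-r}\log^\kappa(n+1)$. Let $F$ be admissible and convex, with $e_n(F,L_p)\lesssim\phi(n)$.*

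*(a) Then $g_n(F,L_p)\lesssim n^{1-1/p}\phi(n)$.*

*(b) If $F$ is the unit ball of a function space of Rademacher type $t>p$, then $g_n(F,L_p)\lesssim\phi(n)$.*

The exponent in (a) is sharp for every $p$, and Theorem 1 fails for $r=1$; see Section 4. No novelty is claimed for $p=2$. Together with (1), the case $p=1$ shows that for **every** function space
$$
e_n(F,L_1)\lesssim\phi(n)\iff c_n(F,L_1)\lesssim\phi(n)\iff g_n(F,L_1)\lesssim\phi(n).
$$

**Theorem 3.** *Let $1\le p<\infty$ and $\beta=(1/2-1/p)_+$.*

*(a) For $r>1$ we have $\ell^B(r,p)\ge1-\frac1r(1-\frac1p)$, with equality if $p\le2$.*

*(b) We have*
$$
\ell^H(r,p)=\begin{cases}0,&0<r\le1/2,\\[2pt] \dfrac r{r+\beta},&r>1/2.\end{cases}
$$

Thus for $2<p<\infty$, function values can lose a power of $n$ on Hilbert spaces, however large $r$ is. As $p\to\infty$, the value $r/(r+\beta)$ tends to $2r/(2r+1)$, whereas the value for the uniform norm is $1$.

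**Quadrature.** Let $F$ be symmetric, let the points satisfy (4), and let $|h|\le1$ be measurable. The minimax theorem gives
$$
\min_{|w_i|\le C_0/m}\ \sup_{f\in F}\Big(\int fh\,d\mu-\sum_iw_if(x_i)\Big)=\sup_{f\in F}\Big(\int fh\,d\mu-\frac{C_0}m\sum_i|f(x_i)|\Big)\le\varepsilon .
$$
So a single node set supports stable linear quadrature rules, at the entropy rate, for all such $h$.

**An example.** The unit ball of the variation space of shallow $\mathrm{ReLU}^k$ networks on the ball of $\mathbb R^d$, $d\ge2$, has $L_2$-entropy numbers of order $n^{-1/2-(2k+1)/(2d)}$. Its $L_2$ Kolmogorov widths are larger by a factor of order at least $\sqrt n$ [SX]. For $2k+1>d$, Theorem 1 gives this entropy rate as an upper bound for $L_1$-recovery and for quadrature.

### Method

We pass to the polar of $F$ and construct in it a convex body whose volume grows only by a factor $2^{O(n)}$ when a cube is added. A continuous Sauer–Shelah argument then selects $O(n)$ nodes. That step is in the spirit of the work of Vershynin and Rudelson–Vershynin on coordinate sections [V1, RV]. It uses volumes of Minkowski differences, as Reis and Rothvoss do for $\ell_1$-sparsification of subspaces [RR]. A multiscale construction and an absorption argument make the estimate independent of the ambient dimension.

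The proof does not give an efficient construction of the nodes. The exact value of $\ell^B(r,p)$ for $2<p<\infty$ is not determined here.

## 2. The finite-dimensional theorem

A *body* is a compact convex set with nonempty interior. Constants $C_r$ depend only on $r$ and may change from line to line. The absolute integer $b$ is fixed in Lemma 8.

**Proposition 4.** *Let $r>1$, and let $F\subset\mathbb R^N$ be symmetric and convex with $e_j(F,\ell_1^N)\le(j+1)^{-r}$ for all $j\ge0$. Let $k\ge1$, and let $\lambda_1,\dots,\lambda_N>0$ satisfy $\sum\lambda_i\le1$. Then there is $S\subset[N]$ with $\#S\le6bk$ and*
$$
\|f\|_1\le C_rk^{-r}+\sum_{i\in S}\Big(1+\frac1{k\lambda_i}\Big)|f_i|\qquad(f\in F).
$$

In Lemmas 6–8, $F$ is a symmetric body and $K=F^\circ$ is its polar. We write
$$
Q=[-1,1]^N,\qquad e_k=e_k(F,\ell_1^N),\qquad c_k=c_k(F,\ell_1^N).
$$
By Hahn–Banach,
$$
c_k=\min\{\gamma\ge0:\ Q\subset E+\gamma K\text{ for a subspace }E\text{ with }\dim E\le k\}. \tag{5}
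$$
For symmetric bodies $A,B$, let $e_k(A,B)$ be the least $t$ such that $2^k$ translates of $tB$ cover $A$. Then $e_{k+l}(A,B')\le e_k(A,B)\,e_l(B,B')$.

### 2.1 From volume to nodes

Let $\pi_S$ be the projection that *deletes* the coordinates in $S$. Volumes are taken in the relevant coordinate space. In dimension zero, a point has volume $1$.

**Lemma 5.** *If a body $A\subset\mathbb R^N$ satisfies $\operatorname{vol}(A+Q)\le2^m\operatorname{vol}A$, then there is $S$ with $\#S\le m$ and $\pi_SQ\subset\pi_S(A-A)$.*

*Proof.* Let $I_j=[0,\mathbf e_j]$. For a compact convex set $B$, put $B\ominus I_j=\{y:y+I_j\subset B\}$. Integration along lines parallel to $\mathbf e_j$ gives
$$
\operatorname{vol}(B+2I_j)=\operatorname{vol}B+2\operatorname{vol}\pi_jB,\qquad
\operatorname{vol}B\le\operatorname{vol}(B\ominus I_j)+\operatorname{vol}\pi_jB. \tag{6}
$$
Iterating the first formula yields
$$
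\operatorname{vol}(A+Q)=\sum_{S\subset[N]}2^{\#S}\operatorname{vol}\pi_SA .
$$
Now start from $A$ and, for $j=1,\dots,N$ in turn, replace each current set $B$ by the two sets $B\ominus I_j$ and $\pi_jB$. This produces possibly empty sets $A_S$, where $S$ records the projection steps. By induction and (6),
$$
A_S+\sum_{j\notin S}I_j\subset\pi_SA,\qquad \operatorname{vol}A\le\sum_S\operatorname{vol}A_S .
$$
If $A_S$ were empty whenever $\#S\le m$, we would get
$$
\operatorname{vol}A\le\sum_{\#S>m}\operatorname{vol}\pi_SA\le2^{-m-1}\operatorname{vol}(A+Q)\le\tfrac12\operatorname{vol}A,
$$
a contradiction. So for some $S$ with $\#S\le m$, the set $\pi_SA$ contains a translate of $\pi_S[0,1]^N$. Taking differences proves the claim. ∎

**Lemma 6.** *Suppose a body $A\subset\theta K$ satisfies $\operatorname{vol}(A+Q)\le8^n\operatorname{vol}A$. Let $\lambda_i>0$ and $\sum\lambda_i\le1$. Then there is $S$ with $\#S\le6n$ and*
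$$
\|f\|_1\le2\theta+\sum_{i\in S}\Big(1+\frac1{n\lambda_i}\Big)|f_i|\qquad(f\in F).
$$

*Proof.* The box $B=\prod_i[0,1/(n\lambda_i)]$ satisfies
$$
\frac{\operatorname{vol}(B+Q)}{\operatorname{vol}B}=\prod_i(1+2n\lambda_i)\le e^{2n}\le8^n .
$$
By Fubini,
$$
\int\operatorname{vol}\big((A+Q)\cap(y+B+Q)\big)\,dy=\operatorname{vol}(A+Q)\operatorname{vol}(B+Q)\le2^{6n}\int\operatorname{vol}\big(A\cap(y+B)\big)\,dy .
$$
Hence for some $y$, the set $A'=A\cap(y+B)$ is a body with $\operatorname{vol}(A'+Q)\le2^{6n}\operatorname{vol}A'$. Apply Lemma 5 to $A'$ to obtain $S$.

Given $f\in F$, choose $h\in A'-A'$ with $h_i=\operatorname{sign}f_i$ for $i\notin S$. Then $h\in2\theta K$ and $|h_i|\le1/(n\lambda_i)$ for all $i$. Therefore
$$
\sum_{i\notin S}|f_i|=\langle h,f\rangle-\sum_{i\in S}h_if_i\le2\theta+\sum_{i\in S}\frac{|f_i|}{n\lambda_i}.\qquad∎
$$

### 2.2 A body with small volume growth

**Lemma 7.** *Let $r>1$ and suppose $c_k\le Mk^{-r}$ for all $k\ge1$. For all integers $n,d\ge1$ there is a body $A\subset\theta K$ with $\operatorname{vol}(A+Q)\le8^n\operatorname{vol}A$, where*
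$$
\theta=C_r\,\frac dn\,\big(e_n(Q,K)+Md^{-r}\big).
$$

*Proof.* We first record a scaling inequality. Let $B,L$ be nonempty compact convex sets, with $L$ contained in a subspace $E$. Then
$$
\operatorname{vol}(B+tL)\le t^{\dim E}\operatorname{vol}(B+L)\qquad(t\ge1). \tag{7}
$$
Indeed, each nonempty slice of $B+tL$ parallel to $E$ equals $B'+tL$, where $B'$ is the corresponding slice of $B$. By convexity it lies in a translate of $t(B'+L)$. Fubini gives (7).

Put $\eta=e_n(Q,K)$, $\tau=\eta+Md^{-r}$ and $Q'=2Q\cap2\eta K$. Each set $Q\cap(y+\eta K)$ lies in a translate of $Q'$, so $2^n$ translates of $Q'$ cover $Q$.

Let $J\ge0$ be the first integer with $2^Jd\ge N$. By (5) there are subspaces $E_j$, $0\le j\le J$, with
$$
\dim E_j\le2^jd,\qquad Q\subset E_j+\tau2^{-jr}K,\qquad E_J=\mathbb R^N.
$$
Set $E_{-1}=\{0\}$ and define
$$
K_j=K\cap(E_j+E_{j-1}),\qquad d_j=2^{j+1}d,\qquad \delta_j=2^{r+2}\tau2^{-jr}.
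$$
Then $\dim K_j\le d_j$.

For $z\in Q'$, choose $z_j\in E_j$ with $z-z_j\in2\tau2^{-jr}K$ for $-1\le j\le J$, taking $z_{-1}=0$ and $z_J=z$. Then $z_j-z_{j-1}\in\delta_jK_j$. Summing gives
$$
Q'\subset\sum_{j=0}^J\delta_jK_j .
$$
Since $r>1$, we have $\sigma:=\sum_j\sqrt{d_j\delta_j}\le C_r\sqrt{d\tau}$. Define
$$
t_j=\frac\sigma n\sqrt{d_j\delta_j},\qquad A=\sum_{j=0}^Jt_jK_j\subset\frac{\sigma^2}nK .
$$
This is a body because $K_J=K$. Applying (7) to one summand at a time gives
$$
\frac{\operatorname{vol}(A+Q)}{\operatorname{vol}A}\le2^n\,\frac{\operatorname{vol}(A+Q')}{\operatorname{vol}A}\le2^n\prod_j\Big(1+\frac{\delta_j}{t_j}\Big)^{d_j}\le2^n\exp\Big(\sum_j\frac{d_j\delta_j}{t_j}\Big)=(2e)^n\le8^n.\qquad∎
$$

### 2.3 Dualizing the entropy

Lemma 7 involves the dual entropy $e_n(Q,K)$. We estimate it with two published theorems. All ellipsoids below are centred.

- **Regular M-ellipsoids** (Pisier [P, Theorem 7.13 and its corollaries]). For $\alpha>1/2$ and every symmetric body $B\subset\mathbb R^d$, there is an ellipsoid $\mathcal E$ such that both $e_k(\mathcal E,B)$ and $e_k(\mathcal E^\circ,B^\circ)$ are at most $C_\alpha(d/k)^\alpha$ for all $k\ge1$.
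- **Entropy duality for ellipsoids** (Artstein, Milman and Szarek [AMS]). There are absolute constants $a>0$ and $b_0\in\mathbb N$ such that $e_{b_0k}(A,\mathcal E)\le a\,e_k(\mathcal E^\circ,A^\circ)$ for all symmetric bodies $A$, all ellipsoids $\mathcal E$ and all $k\ge1$.

The use of regular ellipsoids for entropy duality in finite rank goes back to Pisier.

**Lemma 8.** *Put $b=2b_0+1$. Let $s>1$, let $d\ge k\ge1$ be integers, and let $\gamma>0$ satisfy $\gamma\ge c_d$. Then*
$$
e_{bk}(Q,K)\le C_s(d/k)^s(e_k+\gamma).
$$

*Proof.* Choose $E$ with $1\le\dim E\le d$ and $Q\subset E+\gamma K$. Put $A=(Q+\gamma K)\cap E$ and $B=K\cap E$. Then $Q\subset A+\gamma K$, so
$$
e_{bk}(Q,K)\le e_{bk}(A,B)+\gamma .
$$
The polars $B^\circ$ and $A^\circ$, taken in $E$, are the orthogonal projections onto $E$ of $F$ and of
$$
W=(Q+\gamma K)^\circ=\{f:\|f\|_1+\gamma\|f\|_F\le1\}.
$$
Cover $F$ by $2^k$ balls of $\ell_1^N$ with radius $2e_k$ and centres in $F$. This shows that
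$$
e_k(B^\circ,A^\circ)\le e_k(F,W)\le2e_k+2\gamma .
$$
Let $\mathcal E\subset E$ be Pisier's ellipsoid for $B$, with $\alpha=s/2$. Then
$$
\begin{aligned}
e_{bk}(A,B)&\le e_{2b_0k}(A,\mathcal E)\,e_k(\mathcal E,B)\le a\,e_{2k}(\mathcal E^\circ,A^\circ)\,e_k(\mathcal E,B)\\
&\le a\,e_k(\mathcal E^\circ,B^\circ)\,e_k(B^\circ,A^\circ)\,e_k(\mathcal E,B)\le C_s(d/k)^s(e_k+\gamma).\qquad∎
\end{aligned}
$$

### 2.4 Proof of Proposition 4

We may assume that $F$ is a body. To see this, note that $e_0\le1$ and symmetry give $F\subset B_1^N$, the unit ball of $\ell_1^N$. For $0<\delta\le1$, the body $\frac12(\overline F+\delta B_1^N)$ lies in $B_1^N$. It therefore satisfies the entropy hypothesis for all $j\ge j_0(N,r)$. For small $\delta$ it also satisfies it for the remaining $j$. The conclusion for this body implies the conclusion for $F$, with $C_r$ doubled.

Put
$$
M=\max\{1,\ \max_{j\ge1}j^rc_j\}.
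$$
This is finite because $c_j=0$ for $j\ge N$. We show that $M\le C_r$.

Let $s=(r+1)/2$, so that $1<s<r$, and let $L_1,L_2$ be positive integers. Apply Lemma 7 with $n=bk$ and $d=L_1n$. Estimate $e_{bk}(Q,K)$ by Lemma 8 with $d=L_2k$ and $\gamma=M(L_2k)^{-r}$. This gives
$$
2\theta\le C_r\big(L_1L_2^s+ML_1L_2^{s-r}+ML_1^{1-r}\big)k^{-r}.
$$
Choose first $L_1$ and then $L_2$, both depending only on $r$, so that
$$
2\theta\le\Big(C_r+\frac M{2(12b)^r}\Big)k^{-r}. \tag{8}
$$
Lemma 6 now gives a set $S$ with $\#S\le6bk$ and
$$
\|f\|_1\le2\theta+\sum_{i\in S}\Big(1+\frac1{k\lambda_i}\Big)|f_i|\qquad(f\in F). \tag{9}
$$
In particular $c_{6bk}\le2\theta$, and this holds for every $k\ge1$.

For $j\ge6b$, take $k=\lfloor j/(6b)\rfloor\ge j/(12b)$. Then (8) gives $j^rc_j\le C_r+M/2$. For $j<6b$ we have $j^rc_j\le(6b)^r$. Hence $M\le C_r+M/2$, so $M$ is bounded in terms of $r$ alone. Inserting this into (8) and (9) proves the proposition. ∎

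## 3. Proof of Theorem 1

To pass from cell averages to point values, we need a bound on the pointwise envelope of a class. Its proof uses the volume argument for eigenvalues due to Carl and Triebel [CT].

**Lemma 9.** *If $F\subset L_1(\mu)$ is symmetric and convex and $F_0\subset F$ is countable, then*
$$
\int\sup_{f\in F_0}|f|\,d\mu\le4\sum_{k\ge1}e_k(F,L_1).
$$
*If $F$ is admissible, the supremum may be taken over all of $F$.*

*Proof.* By monotone convergence, we may assume that $F_0=\{f_1,\dots,f_N\}$ and $F_0=-F_0$. Partition $D$ into measurable sets $D_i$ on which $f_i=\max_j|f_j|$. The integral is then the trace of the matrix $T_{ij}=\int_{D_i}f_j\,d\mu$.

The set $TB_1^N$ lies in the image of $F$ under the contraction $f\mapsto(\int_{D_i}f)_i$ from $L_1$ to $\ell_1^N$. So for $t>e_k(F,L_1)$, it is covered by $2^k$ balls of radius $t$.

Order the complex eigenvalues $\zeta_1,\dots,\zeta_N$ of $T$ by decreasing modulus, with multiplicity. Let $V$ be the real invariant subspace belonging to all eigenvalues of modulus at least $|\zeta_k|$. Its dimension $l$ is at least $k$. The set $T(B_1^N\cap V)$ is covered by $2^k$ translates of $2t(B_1^N\cap V)$. Comparing volumes in $V$ gives
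$$
|\zeta_k|^l\le|\det(T|_V)|\le2^k(2t)^l\le(4t)^l .
$$
Thus $|\zeta_k|\le4e_k(F,L_1)$, and summing over $k$ bounds the trace.

For admissible $F$, take $F_0$ dense in $F$ with respect to the ambient separable norm. The two suprema then agree at every point. ∎

**Proposition 10.** *Let $\mu$ be a probability measure and $r>1$. Let $F$ be admissible, symmetric and convex, with $e_j(F,L_1)\le(j+1)^{-r}$ for all $j\ge0$. For every $k\ge1$ there are $m=(6b+1)k$ points such that*
$$
\|f\|_1\le C_rk^{-r}+\frac3k\sum_{i=1}^m|f(x_i)|\qquad(f\in F).
$$

*Proof.* Put $\eta=k^{-r}$ and let $0<\delta\le\eta$. Since $F$ is totally bounded in $L_1$, there is a finite partition $D_1,\dots,D_N$ of $D$, with $\mu_i=\mu(D_i)>0$, whose averaging operator $P$ satisfies $\|f-Pf\|_1\le\delta$ on $F$. Define
$$
\omega(x)=\sup_{f\in F}|f(x)-Pf(x)| .
$$
A sequence in $F$ that converges pointwise to an element of $F$ also converges in $L_1$, by total boundedness. By admissibility, the supremum defining $\omega$ can therefore be restricted to a fixed countable subset of $F$. Lemma 9, applied to $(I-P)F$, gives
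$$
\int\omega\,d\mu\le4\sum_{j\ge1}\min\{\delta,\,2(j+1)^{-r}\}.
$$
Choose $\delta$ so small that the right side is at most $\eta$.

Put $\omega_i=\int_{D_i}\omega\,d\mu$ and pick $x_i\in D_i$ with $\mu_i\,\omega(x_i)\le\omega_i$. The map $Rf=(\int_{D_i}f)_i$ is a contraction into $\ell_1^N$. For $f\in F$ it satisfies
$$
\|Rf\|_1=\|Pf\|_1,\qquad |(Rf)_i|\le\mu_i|f(x_i)|+\omega_i .
$$
Apply Proposition 4 to $RF$ with $\lambda_i=\frac12(\mu_i+\omega_i/\eta)$. Since $\mu_i/\lambda_i\le2$ and $\omega_i/\lambda_i\le2\eta$, we obtain
$$
\|f\|_1\le\delta+C_rk^{-r}+\sum_{i\in S}\Big(\mu_i+\frac2k\Big)|f(x_i)|+\sum_{i\in S}\Big(\omega_i+\frac{2\eta}k\Big).
$$
The last sum is at most $(1+12b)\eta$.

List each $x_i$, $i\in S$, exactly $\lceil k\mu_i\rceil$ times. This uses at most $(6b+1)k$ points, and $\mu_i+2/k\le3\lceil k\mu_i\rceil/k$. Add arbitrary points to reach $m$. ∎

*Proof of Theorem 1.* We may assume that the right side of (3) is finite. Let $\varepsilon$ exceed it, and suppose first that $\mu$ is a probability measure. The class
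$$
G=\{h\in F-F:\ \|h\|_1\le\varepsilon\}
$$
is admissible, symmetric and convex. For all $j\ge0$,
$$
e_j(G,L_1)\le\min\{\varepsilon,\ 2e_{\lfloor j/2\rfloor}(F,L_1)\}\le2\varepsilon\Big(\frac{4n}{j+1}\Big)^r .
$$
Apply Proposition 10 to $G/(2\varepsilon(4n)^r)$ with $k=Ln$, where $L=L(r)$ is a sufficiently large integer. We get $m=(6b+1)Ln$ points with
$$
\|h\|_1\le\frac\varepsilon2+\frac3k\sum_i|h(x_i)|\qquad(h\in G).
$$
If $h\in F-F$ and $\|h\|_1>\varepsilon$, then $\varepsilon h/\|h\|_1\in G$. Applying the inequality to this function gives $\|h\|_1\le\frac6k\sum_i|h(x_i)|$. This proves (4) with $C_0=6(6b+1)$. An algorithm that returns any element of $F$ consistent with the data has error at most $\varepsilon$, so (3) follows.

For general $\mu$, admissibility shows that all $f\in F$ vanish outside one $\sigma$-finite set $D'$. If $\mu(D')=0$, there is nothing to prove. Otherwise choose a measurable $w>0$ with $\int_{D'}w\,d\mu=1$. Replacing $f$ by $f/w$ and $\mu$ by $w1_{D'}\mu$ changes neither side of (3). ∎

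## 4. Proof of Theorem 2, and sharpness

Replacing $F$ by $F-F$, we may assume that $F$ is symmetric. For a finite set $X\subset D$, put
$$
F_X=\{f\in F:f|_X=0\},\qquad G_X(x)=\sup_{f\in F_X}|f(x)| .
$$
It suffices to find sets $X$ for which $F_X$ has small $L_p$-radius. The case $p=1$ is Theorem 1, used with an exponent in $(1,r)$. So let $p>1$, with conjugate exponent $p'$. In this section, constants may depend on $F$, $p$ and $\phi$.

Let $w\ge0$ and $\|w\|_{p'}\le1$. Hölder's inequality gives $e_k(F,L_1(w\mu))\le e_k(F,L_p)$. By Theorem 1, again with an exponent in $(1,r)$, every $n\ge1$ admits a set $Y=Y(w,n)$ with $\#Y\le n$ and
$$
\sup_{f\in F_Y}\int|f|w\,d\mu\le C\phi(n). \tag{10}
$$
Lemma 9 then gives
$$
\int G_Yw\,d\mu\le C\sum_{k\ge1}\min\{\phi(n),\phi(k)\}\le Cn\phi(n). \tag{11}
$$
The constants do not depend on $w$. Lemma 9 also bounds $\int G_\emptyset w\,d\mu$ uniformly in $w$. Applying duality to finite maxima and passing to the limit shows that $G_\emptyset\in L_p$.

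**Part (a).** Start with $X_0=\emptyset$. Given $X_j$, put
$$
u_j=\|G_{X_j}\|_p,\qquad w=(G_{X_j}/u_j)^{p-1},\qquad Y=Y(w,2^j),\qquad X_{j+1}=X_j\cup Y.
$$
If some $u_j$ is zero, we are done. Otherwise $\#X_j<2^j$ for all $j$, and (11) gives
$$
u_{j+1}^p\le\int G_YG_{X_j}^{p-1}\,d\mu\le C2^j\phi(2^j)\,u_j^{p-1}.
$$
The numbers $v_j=u_j/(2^j\phi(2^j))$ thus satisfy $v_{j+1}\le Cv_j^{1-1/p}$, so they are bounded. For $f\in F_{X_{j+1}}$, inequality (10) now gives
$$
\|f\|_p^p\le\int|f|\,G_{X_j}^{p-1}\,d\mu\le C\phi(2^j)\,u_j^{p-1}\le C2^{j(p-1)}\phi(2^j)^p .
$$
This proves (a).

**Part (b).** We use Maurey's factorization theorem [AK, §7.1]. Let $Z$ have type $t$, and let $1\le p<q<t$. For every bounded operator $T:Z\to L_p(\mu)$ there is a probability density $\varrho$ such that each $Tz$ vanishes a.e. on $\{\varrho=0\}$ and
$$
\|\varrho^{-1/p}Tz\|_{L_q(\varrho\mu)}\le C\|T\|\,\|z\|. \tag{12}
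$$
The constant depends only on $p,q,t$ and the type constant. If $t=2$, then $q=2$ is also allowed.

Fix $q\in(p,t)$ and define $\vartheta\in(0,1)$ by $1/p=\vartheta+(1-\vartheta)/q$. Start again with $X_0=\emptyset$, and now let $u_j$ be the $L_p$-radius of $F_{X_j}$. Apply (12) to the embedding of the subspace of functions vanishing on $X_j$. With the resulting density $\varrho$, put $X_{j+1}=X_j\cup Y(\varrho^{1/p'},2^j)$. For $f\in F_{X_{j+1}}$, Hölder's inequality gives
$$
\|f\|_p\le\Big(\int|f|\varrho^{1/p'}d\mu\Big)^\vartheta\,\|\varrho^{-1/p}f\|_{L_q(\varrho\mu)}^{1-\vartheta}\le C\phi(2^j)^\vartheta u_j^{1-\vartheta}.
$$
As before, $u_j/\phi(2^j)$ is bounded. ∎

**Theorem 3(a)** follows from Theorem 2(a), Carl's inequality (1), and the upper bound quoted from [NW].

**The exponent $1-1/p$ is sharp.** For an integer $r\ge2$, the Sobolev space $W_1^r[0,1]$ has $e_n\asymp n^{-r}$ and $g_n\asymp n^{-r+1-1/p}$ in $L_p$. These results are classical; see [U] for references.

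**The condition $r>1$ is sharp.** On $[0,1)$, let $U_j$ be the absolutely convex hull of the indicators of the dyadic intervals of length $2^{-j}$. Let $F$ consist of all finite sums $f=\sum_{j\ge0}u_j$ with $u_j\in U_j$ and $\sup|f|\le1$. This class is convex, symmetric and admissible.

In $L_1$, the class $F$ lies within $2^{-j}$ of a space of dimension $2^j$. Carl's inequality for Kolmogorov widths gives $e_n(F,L_1)\lesssim1/n$.

Given distinct nodes $x_i$, choose disjoint dyadic intervals $I_i\ni x_i$ whose lengths are distinct and arbitrarily small. Then $1-\sum_i1_{I_i}$ belongs to $F$ and vanishes at all nodes. Hence $g_n(F,L_1)=1$ for every $n$.

## 5. Hilbert spaces: proof of Theorem 3(b)

### 5.1 Upper bounds for the sampling numbers

Let $H$ be a separable Hilbert function space with $c_n(H,L_p)\lesssim n^{-s}$, where $s>1/2$. We show that
$$
\rho(g_n)\ge\frac{s^2}{s+\beta}. \tag{13}
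$$
Letting $s\uparrow r$ then gives $\ell^H(r,p)\ge r/(r+\beta)$ for $r>1/2$. For $p=2$, (13) follows from (2).

**The case $p<2$.** For $j\ge0$, choose a closed subspace $H_j$ of codimension less than $2^j$ on which $\|f\|_p\le C2^{-js}\|f\|_H$. In particular $H_0=H$. Let $\varrho_j$ be the density from (12) for $H_j$, with $q=2$. Let $\varrho$ be the probability density proportional to $\sum_j(j+1)^{-2}\varrho_j$, and put $d\nu=\varrho^{1-2/p}1_{\{\varrho>0\}}d\mu$. Then
$$
\|f\|_p\le\|f\|_{L_2(\nu)}\quad(f\in H),\qquad \|f\|_{L_2(\nu)}\le C(j+1)2^{-js}\|f\|_H\quad(f\in H_j).
$$
Applying (2) in $L_2(\nu)$ proves (13). Since $\ell^H\le1$ and the case $r\le1/2$ is known, this settles $p\le2$.

**The case $p>2$.** Let $\mathcal W=\{w\ge0:\|w\|_{(p/2)'}\le1\}$.

**Lemma 11.** *If $n\ge1$ and $c>c_n(H,L_p)$, then there is $w\in\mathcal W$ such that*
$$
\|f\|_p^2\le2c^2\|f\|_H^2+2n^{2\beta}\int f^2w\,d\mu\qquad(f\in H).
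$$

*Proof.* The set $\mathcal W$ is convex and weakly compact. By Ky Fan's minimax lemma, used as in the proof of Pietsch's domination theorem, it suffices to show that every finite family $f_1,\dots,f_N\in H$ satisfies
$$
\sum_i\|f_i\|_p^2\le2c^2\sum_i\|f_i\|_H^2+2n^{2\beta}\|G\|_p^2,\qquad G=\Big(\sum_if_i^2\Big)^{1/2}. \tag{14}
$$
Here we use that $\|G\|_p^2=\max_{w\in\mathcal W}\int G^2w\,d\mu$.

Let $H'$ be a subspace of codimension at most $n$ on which $\|f\|_p\le c\|f\|_H$. Define $T:\mathbb R^N\to H$ by $T\mathbf e_i=f_i$. Let $P$ be the orthogonal projection onto $(T^{-1}H')^\perp$, which has dimension at most $n$. Write $f_i=u_i+v_i$, where $u_i=T(I-P)\mathbf e_i\in H'$ and $v_i=TP\mathbf e_i$. Then
$$
\sum_i\|u_i\|_p^2\le c^2\|T(I-P)\|_{\rm HS}^2\le c^2\sum_i\|f_i\|_H^2 .
$$
Pointwise we have $|v_i|\le|P\mathbf e_i|\,G$ and $\sum_iv_i^2\le G^2$. Also $\sum_i|P\mathbf e_i|^2\le n$. Hölder's inequality gives
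$$
\sum_i\|v_i\|_p^2\le\sum_i|P\mathbf e_i|^{2(1-2/p)}\Big(\int v_i^2G^{p-2}d\mu\Big)^{2/p}\le n^{1-2/p}\|G\|_p^2 .
$$
These two estimates prove (14). ∎

For $w\in\mathcal W$ we have $c_k(H,L_2(w\mu))\le c_k(H,L_p)$. Combining (2) with Lemma 11 yields
$$
g_m(H,L_p)\lesssim n^{-s}+n^\beta m^{-s}\qquad(m,n\ge1).
$$
The choice $n=\lceil m^{s/(s+\beta)}\rceil$ proves (13).

### 5.2 Matching examples for $p>2$

The idea is to cancel the samples of a narrow bump by a spread-out function of much smaller $L_p$-norm.

For large $N$, put $M=\lceil N^{p/2}\rceil$ and $m_N=\lfloor\alpha_pN/\log N\rfloor$, with $\alpha_p>0$ small. There are vectors $a_1,\dots,a_M\in\mathbb R^N$ with the following properties.

1. For all $u\in\mathbb R^N$, we have $\big(\frac1M\sum_x|\langle a_x,u\rangle|^p\big)^{1/p}\le C_p|u|$.
2. For every $X\subset[M]$ with $\#X\le m_N$ and every $y\in\mathbb R^X$, there is $u$ with $\langle a_x,u\rangle=y_x$ on $X$ and $|u|\le2|y|/\sqrt N$.

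Independent standard Gaussian vectors have both properties with positive probability; see [V2] for the following standard estimates. By Chevet's inequality, the expected norm of the matrix $(a_x)$ from $\ell_2^N$ to $\ell_p^M$ is $O_p(\sqrt N+M^{1/p})$, which gives property 1. Any fixed $m_N$ of the vectors have least singular value at least $\sqrt N/2$, except with probability $2e^{-cN}$. A union bound over at most $M^{m_N}$ subsets gives property 2.

**One block.** Give $[M]$ the uniform probability measure. For $n\le N$, split it into cells $D_1,\dots,D_n$ of measure between $1/(2n)$ and $2/n$. For $\sigma,\tau>0$, consider the Hilbert space of functions
$$
f(x)=\sigma n^{1/p}\sum_{i=1}^nv_i1_{D_i}(x)+\tau\langle a_x,u\rangle ,
$$
normed by the minimum of $(|v|^2+|u|^2)^{1/2}$ over all representations. Its embedding into $L_p$ is a sum of two operators. One has rank at most $n$ and norm at most $2\sigma$. The other has rank at most $N$ and norm at most $C_p\tau$.

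We claim that
$$
k\le m_N\quad\text{and}\quad\sigma n^{-\beta}\sqrt{k/N}\le\tau\le\frac\sigma{8C_p}\qquad\Longrightarrow\qquad g_k\ge\frac\sigma{12}. \tag{15}
$$
Given $k$ nodes, some cell $D_i$ contains at most $k/n$ of them. Take $v=\mathbf e_i$. By property 2, we can make $f$ vanish at all nodes with
$$
|u|\le2\,\frac\sigma\tau\,n^{1/p}\sqrt{\frac k{nN}}\le2 .
$$
Then $\|f\|_H\le3$ and $\|f\|_p\ge\sigma/2-2C_p\tau\ge\sigma/4$. This proves (15).

**Summing blocks.** Take the Hilbert direct sum of blocks with rapidly increasing $N=N_j$, on the disjoint union of their domains. Its sampling numbers dominate those of each block.

For $r>1/2$, choose
$$
n=\lceil N^{r/(r+\beta)}\rceil,\qquad \sigma=n^{-r},\qquad \tau=N^{-r},\qquad k=m_N .
$$
For large $N$, (15) applies and gives $\rho(g_n)\le r^2/(r+\beta)$ for the direct sum. We may arrange that the sequence $(R_i)=(n_1,N_1,n_2,N_2,\dots)$ at least doubles at each step. The embedding is then a sum of operators of rank at most $R_i$ and norm $O(R_i^{-r})$. Discarding those with $R_i\le l/2$ shows that $c_l\lesssim l^{-r}$.

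For $r\le1/2$, choose in the $j$th block
$$
n=1,\qquad \sigma=2^{-j},\qquad k=\lfloor\log N_j\rfloor,\qquad \tau=\sqrt{k/N_j}.
$$
Take $N_j\ge2N_{j-1}$ so large that (15) applies and $k\ge2^{j^2}$. Then $\rho(g_n)=0$. The rank-one parts have geometrically decaying norms, so the same truncation argument gives $\rho(c_n)\ge1/2$.

In both cases $\rho(c_n)\ge r$. To obtain equality, add as one more summand the weighted $\ell_2$ space with unit ball $\{f:\sum_ll^{2r}f_l^2\le1\}\subset\ell_p$, whose Gelfand widths are of order $n^{-r}$. This cannot decrease the sampling numbers. Theorem 3(b) follows. ∎

## References

[AK] F. Albiac, N. Kalton, *Topics in Banach Space Theory*, Springer, 2006.

[AMS] S. Artstein, V. Milman, S. Szarek, Duality of metric entropy, *Ann. of Math.* 159 (2004).

[C] B. Carl, Entropy numbers, s-numbers, and eigenvalue problems, *J. Funct. Anal.* 41 (1981).

[CT] B. Carl, H. Triebel, Inequalities between eigenvalues, entropy numbers, and related quantities of compact operators in Banach spaces, *Math. Ann.* 251 (1980).

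[DKU] M. Dolbeault, D. Krieg, M. Ullrich, A sharp upper bound for sampling numbers in $L_2$, *Appl. Comput. Harmon. Anal.* 63 (2023); arXiv:2204.12621.

[KPUU] D. Krieg, K. Pozharska, M. Ullrich, T. Ullrich, Sampling projections in the uniform norm, arXiv:2401.02220.

[KU1] D. Krieg, M. Ullrich, Function values are enough for $L_2$-approximation, *Found. Comput. Math.* 21 (2021).

[KU2] D. Krieg, M. Ullrich, Approximation of functions: optimal sampling and complexity, arXiv:2602.02066.

[NPU] Greedy sampling designs via reduced basis methods: optimal recovery in the uniform norm, arXiv:2609.01578.

[NU] S. Neumayer, T. Ullrich, A sharp bound for sampling widths in the uniform norm: kernel $D$-optimal designs and oversampling, arXiv:2609.15556.

[NW] E. Novak, H. Woźniakowski, On the power of function values for the approximation problem in various settings, *Surv. Approx. Theory* 6 (2011); arXiv:1011.3682.

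[P] G. Pisier, *The Volume of Convex Bodies and Banach Space Geometry*, Cambridge University Press, 1989.

[RR] V. Reis, T. Rothvoss, Linear-size $\ell_1$ sparsifiers, arXiv:2606.28147.

[RV] M. Rudelson, R. Vershynin, Combinatorics of random processes and sections of convex bodies, *Ann. of Math.* 164 (2006).

[SX] J. W. Siegel, J. Xu, Sharp bounds on the approximation rates, metric entropy, and $n$-widths of shallow neural networks, *Found. Comput. Math.* 24 (2024).

[U] M. Ullrich, Sampling and entropy numbers in the uniform norm, arXiv:2507.20770.

[V1] R. Vershynin, Integer cells in convex sets, *Adv. Math.* 197 (2005); arXiv:math/0403278.

[V2] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
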